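\documentclass{amsart}

\usepackage{amsmath, amssymb, tikz}
\usepackage{hyperref}

\tikzset{lab/.style={draw, circle, inner sep=1.2pt, font=\scriptsize},
neu/.style={draw, circle, fill, inner sep=1.8pt},
rt/.style={circle, fill, inner sep=0.8pt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\de}{\delta}
\newcommand{\bul}{{\bullet}}
\newcommand{\id}{\mathrm{id}}

\title{The cohomology of the braces operad, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The braces operad is known to have the Gerstenhaber operad as its cohomology.
We prove this by erasing the vertex with the largest label, which reduces the
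computation to the invertibility of two triangular matrices. The argument is
elementary and works over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

The cup product and the bracket of Hochschild cochains obey the axioms of a
Gerstenhaber algebra up to homotopy \cite{Ger}. Deligne's conjecture, now a theorem
with many proofs (see, for instance, \cite{BF, KS, MS, Tam}), explains these homotopies
by an action of chains on the little discs operad. Several of the proofs pass through
a differential graded (dg) operad assembled from the brace operations on cochains
\cite{Get, GV}. For $A_\infty$-algebras this is the \emph{braces operad} $\Br$, the
``minimal operad'' of M. Kontsevich and Y. Soibelman \cite{KS}.

A basis of $\Br(n)$ is given by planar rooted trees in which $n$ vertices carry the
labels $1,\dots,n$, while the others are \emph{neutral} and have at least two children
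each. We write $i(A_1,\dots,A_k)$, respectively $\bul(A_1,\dots,A_k)$, for the tree with
branches $A_1,\dots,A_k$ whose lowest vertex has label $i$, respectively is neutral.
The vectors
\begin{equation}\label{eq:mb}
m := \bul(1,2), \qquad b := 1(2) + 2(1)
\end{equation}
are cocycles of degrees $0$ and $-1$. Their classes satisfy the relations of the product
and the bracket in the Gerstenhaber operad $\Ger$ (see Appendix \ref{app:relations}),
and so they determine a map of operads
\begin{equation}\label{eq:psi}
\psi : \Ger \to H^*(\Br).
\end{equation}
This note contains a short proof of the following statement.

\begin{thm}\label{thm:main}
Over every commutative ground ring, $\psi$ is an isomorphism.
\end{thm}

Over a field of characteristic zero, this is the main theorem of V. Dolgushev and
T. Willwacher \cite[Theorem 1.1]{DW}. They represent the product by
$\frac12\big(\bul(1,2)+\bul(2,1)\big)$, which is cohomologous to $m$. Their proof sorts
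trees by the lowest vertex. It uses the Hochschild homology of a free commutative algebra,
a separate proof that a spectral sequence degenerates, and a dimension count based on
shuffle products. The earlier proofs \cite{KS, MS, Kauf, KSch} are topological. They
compare $\Br$, or its version for associative algebras, with chains on the little discs
operad, whose homology was found by F. Cohen \cite{Cohen}.

The idea of forgetting the last label is old. It underlies the fibration of E. Fadell and
L. Neuwirth \cite{FN} and the computations of V. Arnold \cite{Arn} and Cohen.
The closest precedent for our argument is R. Kaufmann's proof that contracting the last
lobe of a spineless cactus is a quasi-fibration \cite[Section 3.3]{Kauf}; see also
\cite{CV}. What we add is a version of this idea for the complex $\Br(n)$ itself, with an
explicit comparison map made of $m$ and $b$. As a result, we need no spaces, no
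comparison with cacti or little discs, and no knowledge of the dimension of $\Ger(n)$.
Signs have to be computed only in order to check that $\psi$ is well defined.

\begin{remark}
An induction on the arity which singles out one labeled vertex is also the usual way to
compute the cohomology of Kontsevich's operad $\Graphs$ \cite[Section 3.3.4]{Kon},
\cite{LV}, and it has been applied to the twisted pre-Lie operad \cite{DK}.
The proof below shows that, as far as cohomology is concerned, $\Br$ is just as
accessible. It says nothing about the formality of $\Br$.
\end{remark}

\subsection{The plan of the paper and the idea of the proof}

Sections \ref{sec:notation} and \ref{sec:Br} contain the conventions and the definition of
$\Br$. Theorem \ref{thm:main} is proved in Section \ref{sec:H}, and the Gerstenhaber
relations are checked in Appendix \ref{app:relations}.

An operation of arity $n-1$ gives $n$ operations of arity $n$: we may multiply it by a new
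argument $a_n$, or replace one of its arguments $a_i$ by $\{a_i,a_n\}$. Together these define
a map $\Phi$ from $n$ shifted copies of $\Br(n-1)$ to $\Br(n)$. We show that $\Phi$ is a
quasi-isomorphism (Theorem \ref{thm:Phi}). The same map for $\Ger$ is surjective, and
Theorem \ref{thm:main} follows by induction.

To study $\Phi$, we erase vertex $n$. The trees which turn into a given tree $S$ are indexed
by the neutral vertices of $S$, its edges, its corners, and the sides of its edges.
The source of $\Phi$ supplies the labeled vertices of $S$ and one more corner.
In the cone of $\Phi$, every corner then cancels the side which precedes it, and every
vertex cancels the edge below it.

\section{Notation}\label{sec:notation}

The ground ring $\bbK$ is commutative and unital. Differentials have degree $1$, and our
operads vanish in arity $0$. We write $\tau$ for the relabeling $1\leftrightarrow 2$ and
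$\rho$ for the relabeling $1\mapsto 2\mapsto 3\mapsto 1$.

The operad $\Ger$ is generated by two $S_2$-invariant operations, $\mu=a_1a_2$ of degree $0$
and $\beta=\{a_1,a_2\}$ of degree $-1$, subject to the associativity, Jacobi and Leibniz
relations
\begin{equation}\label{eq:Ger}
\begin{gathered}
\mu\circ_1\mu=\mu\circ_2\mu, \qquad (1+\rho+\rho^2)(\beta\circ_1\beta)=0,\\
\beta\circ_2\mu=\mu\circ_1\beta+\tau(\mu\circ_2\beta).
\end{gathered}
\end{equation}
Thus $\Ger(n)$ is spanned by the monomials in which each of the letters $a_1,\dots,a_n$
occurs once.

Trees are planar and grow upwards from a univalent root. \emph{The root does not count as a
vertex, but the root edge counts as an edge.} So sending a vertex $v$ to the edge $e_v$ below
it is a bijection from vertices to edges.

Every edge has a left and a right \emph{side}. A vertex with $k$ children has $k+1$
\emph{corners}, the angles between consecutive edges at this vertex. Walk around the tree,
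starting on the left side of the root edge and finishing on its right side. The walk passes
every side and every corner exactly once, in an alternating sequence
\begin{equation}\label{eq:walk}
s_1,\ c_1,\ s_2,\ c_2,\ \dots,\ s_{N-1},\ c_{N-1},\ s_N .
\end{equation}
The \emph{standard order} of the edges is the order in which the walk first meets them.

\section{Brace trees and the dg operad $\Br$}\label{sec:Br}

A \emph{brace tree} of arity $n$ has $n$ vertices labeled by $1,\dots,n$, and all its other
vertices are neutral, with at least two children. Let $\nu(T)$ be the number of neutral
vertices of such a tree $T$. There are at most $n$ leaves, so $\nu(T)\le n-1$. The
$\bbK$-module $\Br(n)$ is free on the brace trees of arity $n$, and $T$ has degree
$\nu(T)+1-n$. Non-root edges are odd: if they are listed in a non-standard order, the tree is
multiplied by the sign of the reordering.

Call a non-root edge $g$ of a brace tree $T'$ \emph{contractible} if at least one of its ends
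is neutral. Contracting $g$ gives a brace tree $T'/g$ with one neutral vertex fewer; if an end
of $g$ has a label, the merged vertex keeps it. The differential splits vertices in all
possible ways:
\begin{equation}\label{eq:delta}
\de T=\sum_{(T',g)\,:\ T'/g=T}\pm\, T' .
\end{equation}
The sign is obtained by listing $g$ before the edges of $T$.

To compute $T\circ_i T'$, we put $T'$ in place of vertex $i$, and sum over all ways of
attaching the branches which grew from $i$ to corners of $T'$ without changing the order of
these branches. The edges of $T$ are listed before those of $T'$, and the labels are shifted
as usual.

These formulas define a dg operad \cite[Section 5]{KS}, \cite[Sections 7--9]{DW-tw}; our signs
are those of \cite[Section 3]{DW}. Since the structure constants are integers, the definition
makes sense over any $\bbK$. It is all that we take from the literature.

\section{Computing the cohomology of $\Br$}\label{sec:H}

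Throughout this section $n\ge 2$.

\subsection{The map $\Phi$ and the main statement}

For $x\in\Br(n-1)$ we set
\[
\phi_0(x):=m\circ_1 x,\qquad \phi_i(x):=x\circ_i b \quad (1\le i\le n-1),
\]
where $x\circ_i b$ is relabeled so that the two inputs of $b$ are called $i$ and $n$, and the
other inputs of $x$ keep their labels. Let $W_n$ be the free graded module on a generator
$\theta_0$ of degree $0$ and generators $\theta_1,\dots,\theta_{n-1}$ of degree $-1$, with
zero differential. Since $m$ and $b$ are cocycles, we get a map of complexes
\[
\Phi:\Br(n-1)\otimes W_n\to\Br(n),\qquad \Phi(x\otimes\theta_i):=\phi_i(x).
\]

\begin{thm}\label{thm:Phi}
The map $\Phi$ is a quasi-isomorphism.
\end{thm}

\subsection{Erasing vertex $n$}

Let $S$ be a brace tree of arity $n-1$. There are four ways of adding a vertex $n$ to it (see
figure \ref{fig:types}):
\begin{itemize}
\item for a neutral \emph{vertex} $v$, the tree $[v]$ is obtained by giving $v$ the label $n$;
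\item for an \emph{edge} $e$, the tree $[e]$ is obtained by subdividing $e$ with vertex $n$;
\item for a \emph{corner} $c$, the tree $[c]$ is obtained by attaching a leaf $n$ in $c$;
\item for a \emph{side} $s$ of an edge, the tree $[s]$ is obtained by subdividing this edge
with a neutral vertex and attaching a leaf $n$ to the new vertex on the side $s$.
\end{itemize}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=.7]
\begin{scope}
\node[rt] (r) at (0,-.7) {}; \node[neu] (v) at (0,0) {};
\node[lab] (a) at (-.7,.9) {$1$}; \node[lab] (b) at (.7,.9) {$2$};
\draw (v) edge (r) edge (a) edge (b);
\node at (0,-1.3) {$S$};
\end{scope}
\begin{scope}[shift={(3.5,0)}]
\node[rt] (r) at (0,-.7) {}; \node[lab] (v) at (0,0) {$3$};
\node[lab] (a) at (-.7,.9) {$1$}; \node[lab] (b) at (.7,.9) {$2$};
\draw (v) edge (r) edge (a) edge (b);
\node at (0,-1.3) {$[v]$};
\end{scope}
\begin{scope}[shift={(7,0)}]
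\node[rt] (r) at (0,-.7) {}; \node[neu] (v) at (0,0) {};
\node[lab] (c) at (-.6,.8) {$3$}; \node[lab] (a) at (-1.2,1.6) {$1$};
\node[lab] (b) at (.7,.9) {$2$};
\draw (v) edge (r) edge (c) edge (b); \draw (c) edge (a);
\node at (0,-1.3) {$[e]$};
\end{scope}
\begin{scope}[shift={(10.3,0)}]
\node[rt] (r) at (0,-.7) {}; \node[neu] (v) at (0,0) {};
\node[lab] (a) at (-.8,.9) {$1$}; \node[lab] (c) at (0,1) {$3$};
\node[lab] (b) at (.8,.9) {$2$};
\draw (v) edge (r) edge (a) edge (c) edge (b);
\node at (0,-1.3) {$[c]$};
\end{scope}
\begin{scope}[shift={(13.9,0)}]
\node[rt] (r) at (0,-.7) {}; \node[neu] (v) at (0,0) {};
\node[neu] (u) at (-.6,.8) {}; \node[lab] (a) at (-1.2,1.6) {$1$};
\node[lab] (c) at (0,1.6) {$3$}; \node[lab] (b) at (.7,.9) {$2$};
\draw (v) edge (r) edge (u) edge (b); \draw (u) edge (a) edge (c);
\node at (0,-1.3) {$[s]$};
\end{scope}
\end{tikzpicture}
\caption{A tree of each type with base $S=\bul(1,2)$. Here $e$ is the edge below vertex $1$
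and $s$ is its right side} \label{fig:types}
\end{figure}

Every brace tree $T$ of arity $n$ arises in this way exactly once. Indeed, $T$ is of vertex
type if $n$ has at least two children, and of edge type if $n$ has one child. If $n$ is a leaf,
then $T$ is of side type when the parent of $n$ is a neutral vertex with exactly two children,
and of corner type otherwise. In each case there is a unique way to undo the construction.

We call $S$ the \emph{base} of $T$ and $\nu(S)$ the \emph{weight} of $T$. For the four types,
in the order listed, the weight equals
\begin{equation}\label{eq:weight}
\nu(T)+1,\qquad \nu(T),\qquad \nu(T),\qquad \nu(T)-1 .
\end{equation}
Number the sides and corners of $S$ as in \eqref{eq:walk}. For any vertex $v$ of $S$, labeled
or neutral, let $z_v$ stand for a sum of the form
\[
z_v=\sum_{\text{edges $e$ at $v$}}\pm[e]\ +\sum_{\text{corners $c$ at $v$}}\pm[c].
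\]
The values of these signs, and of all other signs in this section, will not matter.

\begin{claim}\label{cl:delta}
We have $\de=\de_0+\de_1$ on $\Br(n)$, where $\de_1$ raises the weight by $1$, and $\de_0$ is
given on the trees with base $S$ by
\[
\de_0[v]=z_v,\qquad \de_0[e]=\pm[s']\pm[s''],\qquad
\de_0[c_j]=\pm[s_j]\pm[s_{j+1}],\qquad \de_0[s_j]=0 .
\]
Here $s'$ and $s''$ are the two sides of $e$.
\end{claim}

\begin{proof}
Consider a term $(T',g)$ of \eqref{eq:delta}. If $T'$ and $T'/g$ have the same type, then by
\eqref{eq:weight} the weight of $T'$ exceeds that of $T'/g$ by $1$. These terms form $\de_1$.
It remains to list the contractions which change the type. Note that a vertex gains children
when it is merged with a neutral vertex.
\begin{itemize}
\item If $T'$ is of vertex type, then $n$ keeps at least two children, so the type does not
change.
\item Let $T'=[e]$ or $T'=[c]$. If $g$ is not adjacent to $n$, the type does not change: $n$
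keeps its number of children and, for $[c]$, its parent is still either labeled or neutral
with at least three children. Otherwise $g$ joins $n$ to a neutral vertex $v$ of $S$, which is
an end of $e$ or the vertex of $c$. Then $T'/g=[v]$.
\item Let $T'=[s]$, where $s$ is a side of $e$, and let $u$ be the parent of $n$. If $g$ is not
adjacent to $u$, the type does not change. Contracting the edge from $u$ to $n$ gives $[e]$.
Contracting a half of $e$ slides the leaf $n$ into the corner $c$ at the corresponding end of
$s$ and gives $[c]$. (If $e$ is the root edge, only its upper half can be contracted, and $s$
has only one adjacent corner.)
\end{itemize}
Collecting the pairs $(T',g)$ in this list according to $T'/g$, we obtain the stated formulas.
\end{proof}

\begin{claim}\label{cl:phi}
We have $\phi_0(S)=\pm[s_N]$. If $v$ is the vertex of $S$ with label $i$, then $\phi_i(S)$ is
the sum of $z_v$ and a combination of trees of weight $\nu(S)+1$.
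\end{claim}

\begin{proof}
Up to sign, $\phi_0(S)$ is the tree $\bul(S,n)$. This is $[s_N]$, because $s_N$ is the right
side of the root edge.

The terms of $\phi_i(S)$ are obtained by splitting $v$, in all planar ways, into two adjacent
vertices labeled $i$ and $n$, with either of them on top. The terms in which $n$ is a leaf are
the trees $[c]$ for the corners $c$ at $v$. Those in which $n$ has one child are the trees
$[e]$ for the edges $e$ at $v$; here $n$ is below $i$ for $e=e_v$ and above $i$ for the other
edges. Each of these trees occurs once. The remaining terms are of vertex type and have
$\nu(S)$ neutral vertices, so their weight is $\nu(S)+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Phi}}

We show that the cone $C$ of $\Phi$ is acyclic. It has a basis consisting of the brace trees
$T$ of arity $n$ and the symbols $S\otimes\theta_i$, and its differential is
\[
DT=\de T,\qquad D(S\otimes\theta_i)=\phi_i(S)-\de S\otimes\theta_i .
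\]
We give $S\otimes\theta_i$ the base $S$ and the weight $\nu(S)$, and we extend our notation by
\[
[c_N]:=S\otimes\theta_0,\qquad
[v]:=S\otimes\theta_i\quad\text{if $v$ is the vertex of $S$ with label $i$}.
\]
The basis vectors with base $S$ are now the $[v]$ for \emph{all} vertices $v$, the $[e]$ for
all edges $e$, and the $[c_j]$ and $[s_j]$ for $1\le j\le N$. Let $C_S$ be their span.

By Claims \ref{cl:delta} and \ref{cl:phi}, we have $D=D_0+D_1$, where $D_1$ raises the weight
by $1$ and $D_0$ preserves each $C_S$. Since the weight takes finitely many values, it is
enough to show that every complex $(C_S,D_0)$ is acyclic. Indeed, in that case we can remove
the component of lowest weight from any $D$-cocycle by subtracting a $D$-coboundary, and
repeat until nothing is left.

The corners and the sides span a subcomplex of $(C_S,D_0)$, in which $D_0[s_j]=0$ and
\begin{equation}\label{eq:first}
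D_0[c_j]=\pm[s_j]\pm[s_{j+1}]\quad (j<N),\qquad D_0[c_N]=\pm[s_N].
\end{equation}
The quotient is spanned by the vertices and the edges. There $D_0[e]=0$, and $D_0[v]=z_v$
becomes
\begin{equation}\label{eq:second}
D_0[v]=\pm[e_v]+\sum_{\text{children $u$ of $v$}}\pm[e_u].
\end{equation}
Order the vertices so that parents precede their children. Then \eqref{eq:first} and
\eqref{eq:second} are both given by square triangular matrices with $\pm1$ on the diagonal.
Hence the subcomplex and the quotient are acyclic, and so is $(C_S,D_0)$. \qed

\begin{remark}
Here is the picture behind the proof. The trees with base $S$ index the cells of a thickening
of $S$. Sides are $0$-cells, edges and corners are $1$-cells, and the edges and corners at a
vertex form a circle, which bounds a $2$-cell when the vertex is neutral. This space has the
homotopy type of a plane with $n-1$ punctures, the fiber of the Fadell--Neuwirth fibration.
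The map $\phi_0$ picks a point in it, and $\phi_i$ picks the loop around the $i$-th puncture.
\end{remark}

\subsection{The end of the proof of Theorem \ref{thm:main}}

The formulas for $\Phi$, with $\mu$ and $\beta$ in place of $m$ and $b$, define a map
\[
\Phi_{\Ger}:\Ger(n-1)\otimes W_n\to\Ger(n).
\]
Its image is spanned by the monomials of the form $x\cdot a_n$ and the monomials which contain
a bracket $\{a_i,a_n\}$.

\begin{claim}\label{cl:onto}
The map $\Phi_{\Ger}$ is surjective.
\end{claim}

\begin{proof}
By the Leibniz relation, $\Ger(n)$ is spanned by products of Lie monomials. Up to sign, such a
product either has the form $x\cdot a_n$ or contains $\{u,a_n\}$ for a Lie monomial $u$. In the
second case we apply the Jacobi relation
\[
\{\{u_1,u_2\},a_n\}=\pm\{\{u_1,a_n\},u_2\}\pm\{u_1,\{u_2,a_n\}\}
\]
until, in every term, $a_n$ is bracketed with a single letter.
\end{proof}

We now prove by induction that each component $\psi_n$ of \eqref{eq:psi} is bijective. In arity
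$1$, both $\Ger$ and $\Br$ are spanned by the unit. For $n\ge2$, the fact that $\psi$ is a map
of operads gives
\[
\psi_n\circ\Phi_{\Ger}=H^*(\Phi)\circ(\psi_{n-1}\otimes\id_{W_n}).
\]
The right-hand side is bijective by Theorem \ref{thm:Phi} and the inductive hypothesis. Thus
$\Phi_{\Ger}$ is injective, and by Claim \ref{cl:onto} it is bijective. Therefore $\psi_n$ is
bijective as well. \qed

\begin{remark}
We have also shown that $H^*(\Br(n))\cong W_2\otimes\dots\otimes W_n$. This is a free
$\bbK$-module with Poincar\'e polynomial $\prod_{k=1}^{n-1}(1+kt^{-1})$.
\end{remark}

\appendix

\section{The Gerstenhaber relations in $H^*(\Br)$}\label{app:relations}

The identities below go back to Gerstenhaber \cite{Ger}, and they are drawn as trees in
\cite[Appendix A]{DW}. We check them here for completeness, using the sign rules of Section
\ref{sec:Br}.

\begin{claim}
The vectors $m$ and $b$ of \eqref{eq:mb} are cocycles. Their classes are $S_2$-invariant and
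satisfy the relations \eqref{eq:Ger}.
\end{claim}

\begin{proof}
No vertex of $m$ can be split, so $\de m=0$. Next,
\[
\de\big(1(2)\big)=\bul(1,2)-\bul(2,1)=m-\tau m .
\]
Hence the class of $m$ is invariant, and the invariant vector $b=(1+\tau)\big(1(2)\big)$ is a
cocycle. Associativity follows from
\[
\de\big(\bul(1,2,3)\big)=\bul(\bul(1,2),3)-\bul(1,\bul(2,3))=m\circ_1m-m\circ_2m .
\]
For the Jacobi relation, we compute
\begin{align*}
b\circ_1b&=1(3,2)-1(2(3))-1(2,3)+2(3,1)-2(1(3))-2(1,3)\\
&\qquad+3(1(2))+3(2(1))\\
&=(1-\rho)\big(1(3,2)-1(2,3)+3(1(2))-2(1(3))\big).
\end{align*}
This is annihilated by $1+\rho+\rho^2$. Finally,
\begin{align*}
b\circ_2m&=1(\bul(2,3))+\bul(1,2,3)-\bul(2(1),3)-\bul(2,1,3)\\
&\qquad+\bul(2,3(1))+\bul(2,3,1),\\
m\circ_1b&=-\bul(1(2),3)-\bul(2(1),3),\\
\tau(m\circ_2b)&=\bul(2,1(3))+\bul(2,3(1)),\\
\de\big(1(2,3)\big)&=1(\bul(2,3))+\bul(1,2,3)+\bul(1(2),3)-\bul(2,1,3)\\
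&\qquad-\bul(2,1(3))+\bul(2,3,1).
\end{align*}
Therefore $b\circ_2m-m\circ_1b-\tau(m\circ_2b)=\de\big(1(2,3)\big)$, which gives the Leibniz
relation.
\end{proof}

\end{document}
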